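\documentclass[12pt,oneside]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\down}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\T}{{\mathcal T}}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\title[Threefold thresholds above $5/6$]
{Threefold log canonical thresholds above $5/6$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof, free of boundedness and ACC theorems, of
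Prokhorov's result that threefold log canonical thresholds accumulate
at $5/6$ and at no larger number.
\end{abstract}
\maketitle

\section{Introduction}
Given a variety $X$ with log canonical singularities and a non-zero
effective $\QQ$-Cartier Weil divisor $F$ on it, the \emph{log
canonical threshold} is the number
\[
c(X,F)=\max\{t\mid \text{$(X,tF)$ is log canonical}\}\in[0,1]\cap\QQ .
\]
Write $\T_d$ for the set of these numbers with $\dim X=d$. The main
facts about $\T_3$ are these:
\begin{enumerate}
\item
it satisfies the ascending chain condition (ACC) \cite{A0},
\cite[Ch.~18]{Ut}, and has no element between $41/42$ and $1$
\cite{Ko1};
\item
it accumulates at $5/6$ and at no larger number \cite{Pr1};
\item
its accumulation points in $[1/2,1]$ were found in \cite{Pr2}, and all
of them in \cite{MP}; for arbitrary dimension see
\cite[Th.~1.11]{HMX}.
\end{enumerate}
The proofs in \cite{Pr1}, \cite{Pr2} and \cite{MP} depend on Alexeev's
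boundedness theorem for $\epsilon$-log canonical surfaces \cite{A}.
The proof in \cite{HMX} depends on the boundedness and ACC theorems of
that paper. We show that (ii) needs none of these results.

\begin{theorem}[Prokhorov]
\label{main}
For every $\epsilon>0$ the set $\T_3\cap[5/6+\epsilon,1]$ is finite,
and $5/6$ is the largest accumulation point of $\T_3$.
\end{theorem}

As usual, a threshold $c\in(5/6,1)$ gives a log surface $(S,\Theta)$
with $K_S+\Theta\equiv0$, and a component $C$ of $\Theta$ whose
coefficient involves $c$. Our main observation is that at most two
divisors over $S$ have log discrepancy less than $1/6$
(Proposition~\ref{two}). One of them is $C$, and a long chain of
exceptional curves attached to $C$ would supply two more. This bounds
the singularities of $S$ along $C$. The single equation
$(K_S+\Theta)\cdot C=0$ then bounds the denominator of $c$. We never
have to bound the surface itself, or the number of its singular
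points.

\begin{remark}
The passage to a surface of Picard number one follows Prokhorov, who
builds on \cite{A0} and \cite{Sh1}. In particular, Lemmas \ref{curve},
\ref{round} and \ref{mmp} are variants of steps in \cite{Pr1} and
\cite{Pr2}, and Lemma~\ref{place} is standard (cf.\ \cite[\S5]{HMX}).
All four are proved below.

Proposition~\ref{two} is modelled on Shokurov's bound $\delta\le2$ for
the number of divisors of log discrepancy at most $1/7$ over an
exceptional log del Pezzo surface \cite[Th.~5.1]{Sh1}. The inequality
in it is obtained in \cite{Pr1} by a weighted blow-up. We get the
count and the inequality together by trading one coefficient for
another, a device used in \cite[\S\S2, 7]{MP}. The convexity of log
discrepancies used in \ref{index} is familiar from \cite{A0} and
\cite[Ch.~3]{Ut}, and \ref{degree} is a crude form of the volume
estimate of \cite{J}. What we add is the count at the level $1/6$ and
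its use in place of boundedness.
\end{remark}

The following well-known example reduces Theorem~\ref{main} to its
first assertion.

\begin{example}
\label{ex-1}
For $r\ge7$ the surface $x^2+y^3+z^r=0$ in $\CC^3$ has threshold
$1/2+1/3+1/r$ \cite[8.14]{Ko}. These numbers decrease to $5/6$.
\end{example}

\section{Preliminary results}
We work with normal quasiprojective varieties over $\CC$ and rational
boundaries, in the terminology of \cite{KM}. When a pair $(X,B)$ is
understood, $\alpha(E)$ is the \emph{log} discrepancy of a prime
divisor $E$ over $X$, exceptional or not. Thus a prime divisor
$E\subset X$ has coefficient $1-\alpha(E)$ in $B$. We call $E$
\emph{heavy} if $\alpha(E)<1/6$. Put
\[
\Psi:=\{0,\,1/2\}\cup[2/3,\,1],
\]
and write $B\in\Psi$ if all coefficients of $B$ lie in $\Psi$. Note
that $1-1/m\in\Psi$ for every positive integer $m$.

Besides the log MMP for dlt surfaces, we use the following standard
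facts.

\subsection{Modifications}
\label{models}
(See \cite[17.10]{Ut}, \cite[\S1.4]{Ko2}.) An lc pair $(X,B)$ has a
\emph{dlt modification}: a projective birational morphism
$f\colon Y\to X$ such that $Y$ is $\QQ$-factorial, $(Y,B_Y)$ is dlt
and $K_Y+B_Y=f^*(K_X+B)$, where $B_Y$ is the proper transform of $B$
plus the reduced exceptional divisor.

For a klt log surface, any finite set of exceptional divisors with
$\alpha(E)\le1$ is the set of exceptional curves of some projective
birational morphism onto the surface.

\subsection{Adjunction}
\label{adj}
(See \cite[\S3]{Sh}, \cite[Ch.~16]{Ut}, \cite[Ch.~4]{Ko2}.) Let
$(Y,S+B)$ be a $\QQ$-factorial lc pair, where $S$ is a prime divisor
with normalization $S^\nu$ and $B=\sum b_jB_j$. Then
\[
(K_Y+S+B)|_{S^\nu}\sim_\QQ K_{S^\nu}+\Diff(B)
\]
for a boundary $\Diff(B)$. If the pair is dlt, then $S$ is normal and
$(S,\Diff(B))$ is dlt. At a prime divisor $P\subset S^\nu$, either the
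coefficient of $\Diff(B)$ is $1$ and $P$ maps into no $B_j$, or the
coefficient is
\[
1-\frac{1-\sum k_jb_j}{m},\qquad m\in\ZZ_{>0},\quad k_j\in\ZZ_{\ge0},
\]
where $k_j>0$ exactly when $P$ maps into $B_j$.

Suppose that $B\in\Psi$. The sum $\sum k_jb_j$ is at most $1$, so it
is $0$, a single $b_j$, or $1/2+1/2$. Hence every coefficient of
$\Diff(B)$ has one of the forms
\[
1,\qquad 1-1/m,\qquad 1-(1-b_j)/m,
\]
and $\Diff(B)\in\Psi$. The last form occurs whenever $P$ maps into a
component $B_j$ with $b_j>1/2$.

\subsection{Surfaces}
\label{surfaces}
(See \cite[\S4.1]{KM}.) A dlt surface is $\QQ$-factorial. Let
$\pi\colon W\to S$ be the minimal resolution of a klt surface. Then
$\pi^*K_S-K_W$ is effective. Over a singular point, the exceptional
curves are smooth and rational, have self-intersection at most $-2$,
and cross normally. Their dual graph is a tree in which each vertex
has at most three neighbours. If $S$ is projective and $-K_S$ is
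ample, then $W$ is rational, by Kawamata--Viehweg vanishing and
Castelnuovo's criterion.

\section{Lemmas}

\begin{lemma}
\label{curve}
Let $(S,\Theta)$ be a $\QQ$-factorial lc surface with $\Theta\in\Psi$.
Let $R$ be a complete curve with $(K_S+\Theta)\cdot R=0$ which is
either a component of $\down\Theta$ or a general fibre of a
contraction of $S$ onto a curve. Then $R$ meets no component of
$\Theta$ with coefficient in $(5/6,1)$.
\end{lemma}
\begin{proof}
Suppose that it does. Adjunction to $R$ gives $\sum d_i=2-2g$, where
$g$ is the geometric genus of $R$, the $d_i$ are non-zero elements of
$\Psi$, and $5/6<d_1<1$. (In the first case the $d_i$ are the
coefficients of the different. In the second they are coefficients of
$\Theta$, repeated according to intersection numbers with $R$.) So
$g=0$, and the other $d_i$ add up to a number in $(1,7/6)$. There must
be exactly two of them. But a sum of two non-zero elements of $\Psi$
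is either $1$ or at least $7/6$.
\end{proof}

\begin{lemma}
\label{place}
Let $f\colon Y\to X$ be a dlt modification of an lc pair $(X,B)$. Let
$A\ge0$ be a $\QQ$-Cartier divisor supported on $B-\down B$, with
proper transform $A_Y$. If $(X,B+tA)$ is lc for no $t>0$, then some
exceptional prime divisor $E\subset Y$ satisfies
$f(E\cap\Supp A_Y)=f(E)$.
\end{lemma}
\begin{proof}
Write $f^*A=A_Y+G$, with $G$ effective and exceptional. The pair
$(Y,B_Y+tA_Y)$ is dlt for small $t>0$, so $G\ne0$. Let $z$ be the
generic point of an irreducible component $Z$ of $f(\Supp G)$. The
fibre $f^{-1}(z)$ is connected, lies in $\Supp A_Y\cup\Supp G$, and
meets both sets. Hence it meets $E\cap\Supp A_Y$ for some component
$E$ of $G$. Then $Z\subset f(E\cap\Supp A_Y)\subset f(E)$, and
$f(E)=Z$ by the choice of $Z$.
\end{proof}

For an lc surface $(S,\Theta)$ put
\[
A:=\sum_{\text{$C\subset S$ heavy}}\alpha(C)\,C .
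\]
The components of $A$ are those of $\Theta$ with coefficient in
$(5/6,1)$, and adding $A$ to $\Theta$ raises these coefficients to
$1$.

\begin{lemma}
\label{round}
If $(S,\Theta)$ is a $\QQ$-factorial lc surface with $\Theta\in\Psi$,
then $(S,\Theta+A)$ is lc.
\end{lemma}
\begin{proof}
Otherwise take the largest $t\in[0,1)$ for which $(S,\Theta+tA)$ is
lc. By Lemma~\ref{place}, a dlt modification of this pair has an
exceptional curve that meets the proper transform of $A$. This
contradicts Lemma~\ref{curve}.
\end{proof}

\begin{lemma}
\label{mmp}
Let $(S,\Theta)$ be a projective dlt surface with $\Theta\in\Psi$,
$K_S+\Theta\equiv0$ and $A\ne0$. Then $(S,\Theta)$ is klt, and there
is a crepant birational morphism $(S,\Theta)\to(\bar S,\bar\Theta)$
with $\rho(\bar S)=1$ which contracts no heavy curve.
\end{lemma}
\begin{proof}
Run the MMP for $K_S+\Theta-A\equiv-A$, keeping the same notation on
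each model. All steps are crepant for $K_S+\Theta$, so $(S,\Theta)$
remains lc, and $S$ remains $\QQ$-factorial.

Suppose that a birational step contracts a heavy curve $R$. Put
$a:=\alpha(R)\ge0$ and $A':=A-aR$. From $A\cdot R>0$ we get
$A'\cdot R>-aR^2\ge0$. So for some $t\in[0,1)$ the boundary
\[
\Theta':=\Theta+aR+tA'\le\Theta+A
\]
satisfies $(K_S+\Theta')\cdot R=0$. We have $\Theta'\in\Psi$, and
$(S,\Theta')$ is lc by Lemma~\ref{round}. Since
$R\subset\down{\Theta'}$ meets $A'$, this contradicts
Lemma~\ref{curve}.

Thus $A$ stays non-zero, and the MMP ends with a Mori fibre space on
whose fibres $A$ is positive. By Lemma~\ref{curve} the base is not a
curve, so the last model has Picard number one. On it every curve
meets $A$, so by Lemma~\ref{curve} no coefficient equals $1$. Curves
with coefficient $1$ are heavy and were not contracted. Hence the
original dlt pair has $\down\Theta=0$, and is klt.
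\end{proof}

\begin{proposition}
\label{two}
Let $(S,\Theta)$ be a projective klt surface with $\Theta\in\Psi$ and
$K_S+\Theta\equiv0$. Then there are at most two heavy divisors over
$S$. If there are two, the sum of their log discrepancies is at least
$1/6$.
\end{proposition}
\begin{proof}
Let $C_1,\dots,C_r$ be distinct heavy divisors, $r\ge2$, and put
$a_i:=\alpha(C_i)$. Extract the exceptional ones by \ref{models}; the
crepant boundary is still in $\Psi$. By Lemma~\ref{mmp} we may then
assume that $\rho(S)=1$ and that all $C_i$ are curves on $S$. Number
them so that $C_1\equiv\lambda C_2$ with $0<\lambda\le1$, and put
\[
\Theta':=\Theta+a_1C_1-\lambda a_1C_2\equiv-K_S .
\]
In $\Theta'$ the curve $C_1$ has coefficient $1$, and $C_2$ has
coefficient $1-a_2-\lambda a_1\in(2/3,1)$. So $\Theta'\in\Psi$, and
$(S,\Theta')$ is lc by Lemma~\ref{round}. Every curve meets $C_1$, so
by Lemma~\ref{curve} no coefficient of $\Theta'$ lies in $(5/6,1)$.
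Therefore $r=2$ and $a_1+a_2\ge\lambda a_1+a_2\ge1/6$.
\end{proof}

\section{Proof of the main theorem}
Fix $0<\epsilon<1/6$, and let $c=c(X,F)\in\T_3$ satisfy
$5/6+\epsilon\le c<1$. It is enough to bound the denominator of $c$ in
terms of $\epsilon$.

\subsection{The surface}
As $2c>1$, the divisor $F$ is reduced. Let $f\colon Y\to X$ be a dlt
modification of $(X,B:=cF)$, and let $F_Y$ be the proper transform of
$F$. Lemma~\ref{place} gives an exceptional prime divisor $S$ with
$f(S\cap F_Y)=f(S)$. Let $\Theta:=\Diff(B_Y-S)$. By \ref{adj}, the
pair $(S,\Theta)$ is dlt, with coefficients of the forms $1$, $1-1/m$
and $1-(1-c)/m$. The last form occurs along every component of
$S\cap F_Y$; these components are curves because $F_Y$ is
$\QQ$-Cartier.

The divisor $K_S+\Theta$ is numerically trivial over $f(S)$. If $f(S)$
were a curve, a general fibre of the Stein factorization of
$S\to f(S)$ would meet $F_Y$, contrary to Lemma~\ref{curve}. So $S$ is
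projective and $K_S+\Theta\equiv0$. Replace $(S,\Theta)$ by the model
of Lemma~\ref{mmp}. Now $(S,\Theta)$ is klt, $\rho(S)=1$, and
\[
-K_S\equiv\Theta=\sum_i\Bigl(1-\frac{1-c}{m_i}\Bigr)C_i+
\sum_j\Bigl(1-\frac1{n_j}\Bigr)D_j ,
\]
where the curves are distinct and the first sum is not empty.

Let $m_1$ be the least of the $m_i$. Put $C:=C_1$ and
\[
a:=\alpha(C)=(1-c)/m_1\le1/6-\epsilon .
\]
Since $C$ is heavy, Proposition~\ref{two} gives
\begin{equation}
\label{eps}
\alpha(E)\ge\epsilon\quad\text{for every divisor $E\ne C$ over $S$.}
\end{equation}

\subsection{Singularities along $C$}
\label{index}
\emph{There is a positive integer $N=N(\epsilon)$ such that
$N\,C\cdot D\in\ZZ$ for every Weil divisor $D$ on $S$.}

Let $\pi\colon W\to S$ be the minimal resolution, and write
$K_W+\Theta_W=\pi^*(K_S+\Theta)$. By \ref{surfaces},
$\Theta_W\ge\pi^*\Theta\ge0$, so $\alpha(D)\le1$ for all curves
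$D\subset W$. For an exceptional curve $E$, the equation
$(K_W+\Theta_W)\cdot E=0$ reads
\begin{equation}
\label{local}
(-E^2)\,\alpha(E)=2-\sum_{D\ne E}\bigl(1-\alpha(D)\bigr)\,D\cdot E .
\end{equation}
Together with \eqref{eps}, this yields
\begin{equation}
\label{weight}
2\le-E^2\le2/\epsilon .
\end{equation}

Let $E_0$ be the proper transform of $C$, and let $E_1,\dots,E_r$ be
distinct exceptional curves such that each $E_i$ meets $E_{i-1}$. Put
$\alpha_i:=\alpha(E_i)$ and $\alpha_{r+1}:=1$. By \eqref{local},
$2\alpha_i\le\alpha_{i-1}+\alpha_{i+1}$ for $1\le i\le r$. A convex
sequence lies below its chord, so
\[
\alpha_i\le a+\frac{i\,(1-a)}{r+1}\le\frac16-\epsilon+\frac i{r+1}.
\]
If $r\ge2/\epsilon$, then $E_0$, $E_1$ and $E_2$ are all heavy, which
Proposition~\ref{two} forbids. So $r<2/\epsilon$.

Thus the dual graph of a singular point of $S$ on $C$ is a tree of
valency at most three, all of whose vertices are within distance
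$2/\epsilon$ of one vertex, with weights bounded by \eqref{weight}.
There are finitely many such weighted trees. Let $N$ be a positive
common multiple of the determinants of the negative definite ones.
Cramer's rule, applied at each singular point on $C$, shows that
$N\pi^*C$ is integral. Intersecting it with the proper transform of
$D$ proves the claim.

\subsection{The degree}
\label{degree}
\emph{We have $\Theta^2\le8+8/\epsilon$.}

This is clear if $W=\PP^2$. Otherwise $W$, being rational, has a
birational morphism $g$ onto a Hirzebruch surface $\FF_n$. Let $\ell$
be a fibre of $\FF_n$ and $\sigma$ a section with $\sigma^2=-n$. A
curve $D\subset W$ not contracted by $\pi$ has
$K_W\cdot D\le\pi^*K_S\cdot D<0$, hence $D^2\ge-1$. The proper
transform of $\sigma$ has self-intersection at most $-n$, so by
\eqref{weight} we get $n\le2/\epsilon$.

Put $H:=g_*\pi^*\Theta\equiv x\sigma+y\ell$. Since
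$0\le H\le g_*\Theta_W\equiv2\sigma+(n+2)\ell$, we have $0\le x\le2$
and $0\le y\le n+2$. Pushing forward by $g$ does not decrease
self-intersection, so
\[
\Theta^2\le H^2\le2xy\le4(n+2)\le8+8/\epsilon .
\]

\subsection{The denominator}
\label{denominator}
Put
\[
\Delta:=\sum_iC_i+\sum_j\Bigl(1-\frac1{n_j}\Bigr)D_j,\qquad
L:=\sum_i\frac{m_1}{m_i}\,C_i,\qquad M:=\down{1/\epsilon}!\,.
\]
By \eqref{eps}, all $n_j$, and all $m_i$ with $i\ne1$, are at most
$1/\epsilon$. So $M\Delta$ and $ML$ are integral. Since
$\Theta=\Delta-aL$, the equation $(K_S+\Theta)\cdot C=0$ gives
\[
c=1-m_1a=1-m_1\,\frac{MN\,(K_S+\Delta)\cdot C}{MN\,L\cdot C}.
\]
By \ref{index}, the numerator and the denominator of this fraction are
integers. Finally, $C\le L\le\frac65\Theta$ and $\rho(S)=1$, so
\ref{degree} gives
\[
0<MN\,L\cdot C\le2MN\,\Theta^2\le16MN(1+1/\epsilon).
\]
This bounds the denominator of $c$ and proves Theorem~\ref{main}.
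\qed

\begin{example}
Proposition~\ref{two} is sharp. Take four general lines in $\PP^2$.
With coefficients $1/2$, $2/3$, $1-1/r$, $5/6+1/r$, where $r\ge7$, two
lines are heavy and their log discrepancies add up to $1/6$. (For $r$
prime to $6$, this is the pair attached to Example~\ref{ex-1} in
\cite{Pr1}.) With coefficients $1/2$, $5/6$, $5/6$, $5/6$, three lines
have log discrepancy exactly $1/6$.
\end{example}

\subsection*{Concluding remark}
(i) The bound in \ref{denominator} can be computed from $\epsilon$. We
have made no attempt to keep it small.

(ii) As in \cite{Pr1}, one may allow a boundary $\Omega$ on $X$ with
coefficients $1$ or $1-1/m$. If $(X,\Omega+cF)$ is lc and $c>5/6$,
then $\Omega$ and $F$ have no common component, and the proof goes
through with $B=\Omega+cF$.

\begin{thebibliography}{HMX}

\bibitem[A0]{A0}
V.~Alexeev, \emph{Two two-dimensional terminations}, Duke Math. J.
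\textbf{69} (1993), 527--545.

\bibitem[A]{A}
V.~Alexeev, \emph{Boundedness and $K^2$ for log surfaces}, Internat.
J. Math. \textbf{5} (1994), 779--810.

\bibitem[HMX]{HMX}
C.~Hacon, J.~McKernan, C.~Xu, \emph{ACC for log canonical thresholds},
Ann. of Math. \textbf{180} (2014), 523--571; arXiv:1208.4150.

\bibitem[J]{J}
C.~Jiang, \emph{Bounding the volumes of singular weak log del Pezzo
surfaces}, Internat. J. Math. \textbf{24} (2013); arXiv:1305.6435.

\bibitem[Ko]{Ko}
J.~Koll\'ar, \emph{Singularities of pairs}, Proc. Sympos. Pure Math.
\textbf{62}, Part 1 (1997), 221--287.

\bibitem[Ko1]{Ko1}
J.~Koll\'ar, \emph{Log surfaces of general type; some remarks},
Contemp. Math. \textbf{162} (1994), 261--275.

\bibitem[Ko2]{Ko2}
J.~Koll\'ar, \emph{Singularities of the minimal model program},
Cambridge Tracts in Math. \textbf{200}, 2013.

\bibitem[KM]{KM}
J.~Koll\'ar, S.~Mori, \emph{Birational geometry of algebraic
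varieties}, Cambridge Tracts in Math. \textbf{134}, 1998.

\bibitem[MP]{MP}
J.~McKernan, Yu.~Prokhorov, \emph{Threefold thresholds}, Manuscripta
Math. \textbf{114} (2004), 281--304; arXiv:math/0304152.

\bibitem[Pr1]{Pr1}
Yu.~Prokhorov, \emph{A note on log canonical thresholds}, Comm.
Algebra \textbf{29} (2001); arXiv:math/0102090.

\bibitem[Pr2]{Pr2}
Yu.~Prokhorov, \emph{On log canonical thresholds, II}, Comm. Algebra
\textbf{30} (2002); arXiv:math/0104251.

\bibitem[Sh]{Sh}
V.~V.~Shokurov, \emph{$3$-fold log flips}, Russian Acad. Sci. Izv.
Math. \textbf{40} (1993), 95--202.

\bibitem[Sh1]{Sh1}
V.~V.~Shokurov, \emph{Complements on surfaces}, J. Math. Sci.
\textbf{102} (2000), 3876--3932; arXiv:alg-geom/9711024.

\bibitem[Ut]{Ut}
J.~Koll\'ar et al., \emph{Flips and abundance for algebraic
threefolds}, Ast\'erisque \textbf{211} (1992).

\end{thebibliography}
\end{document}
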